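\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{clm}[Th]{Claim}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Obs}[Th]{Observation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sharp bounds for the reverse Littlewood--Offord problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1945, Erd\H{o}s asked how many of the $2^n$ signed sums of $n$ planar unit vectors must lie in the closed unit disc. For odd $n$, Hollom, Portier and Souza (2025) and Hollom and Sorkin (2025) placed the answer between $\Omega(1.05^n)$ and $O(2^{n/2})$. We show that it is $\Theta(2^{n/2})$. We also determine the order of magnitude for every dimension and radius not covered by Beck's theorem (1983), which establishes a double-jump phase transition in all dimensions $d\ge2$.
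\end{abstract}

\maketitle

\section{Introduction}

Let $v_1,\dots,v_n$ be unit vectors in $\RR^d$, let $\epsilon_1,\dots,\epsilon_n$ be independent uniform signs, and set
$$F_{d,r}(n)=\inf_{v_1,\dots,v_n}\PP\Big(\Big|\sum_{i=1}^n\epsilon_iv_i\Big|\le r\Big).$$
In 1945, Erd\H{o}s \cite{erdos} conjectured that $F_{2,1}(n)=\Omega(1/n)$. This fails for even $n$. Indeed, an odd number of copies of each vector of an orthonormal basis gives $F_{d,r}(n)=0$ whenever $r<\sqrt d$, $n\ge d$ and $n\equiv d\pmod 2$. Beck \cite{beck} proved that $F_{d,r}(n)=\Theta(n^{-d/2})$ for $r\ge\sqrt d$, which settles the case where $n$ and $d$ have the same parity.

The opposite parity has been studied in several papers. For odd $n$, Swanepoel \cite{swan} showed that $F_{2,1}(n)>0$, and He, Ju\v{s}kevi\v{c}ius, Narayanan and Spiro \cite{hjns} conjectured that Erd\H{o}s's bound holds. Hollom, Portier and Souza \cite{hps} disproved this. They also showed that $F_{2,r}(n)=\Theta(1/n)$ for $r>1$ and that $F_{2,1}(n)\ge\frac14\cdot0.525^n$. A construction of Hollom and Sorkin \cite{hs} gives $F_{2,1}(n)\le2^{-(n-1)/2}$, and finding the true order of $F_{2,1}(n)$ was posed as a problem in \cite{hps}.

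Very recently, improving on \cite{hs}, Zhao and Li \cite{zl} proved that $F_{d,\sqrt{d-1}}(n)>0$ whenever $n\not\equiv d\pmod2$. Their theorem supplies one signed sum and its negative. They asked whether the probability can decay at an exponential rate faster than $2^{-n/2}$, while Hollom and Sorkin asked whether the planar double jump (from zero to exponential to polynomial) occurs for $d\ge3$. Our main theorem answers all three questions.

\begin{Th}\label{main}
Fix $d\ge2$ and $r\ge0$. For $n\ge d-1$ with $n\not\equiv d\pmod 2$,
$$F_{d,r}(n)=\begin{cases}0&\text{if }r<\sqrt{d-1},\\ \Theta_d(2^{-n/2})&\text{if }r=\sqrt{d-1},\\ \Theta_{d,r}(n^{-d/2})&\text{if }r>\sqrt{d-1}.\end{cases}$$
\end{Th}

Our plan has parallels with the work of Dvo\v{r}\'ak, van Hintum and Tiba \cite{dht} on Tomaszewski's problem. They set a few terms aside, constrain the remaining sum by mirroring and second moments, and combine the constraints by linear programming. Here the linear program is the relaxation of the signs to $[-1,1]$. We mirror blocks of the sum at a vertex of this program, and average over the mirror images to bound a second moment.

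Two ideas are borrowed. Pairing nearby vectors is the method of \cite{hjns,hps}. The analysis of the vertices, namely Lemma \ref{round}, Observation \ref{mirror}(i) and the argument behind Lemma \ref{free}, is due to Zhao and Li \cite{zl}. We need it with an arbitrary extra vector present, which their theorem does not cover, so we include full proofs. The new ingredients are Lemma \ref{fourier}, Proposition \ref{structure} and the counting argument of Section \ref{seccount}.

\section{Set up}

Fix $d\ge2$. We identify a list $W=(w_1,\dots,w_m)$ of vectors in $\RR^d$ with a matrix, and write $D(W)=\min_{\epsilon\in\{\pm1\}^m}|W\epsilon|^2$. A list is \emph{admissible} if it consists of unit vectors and their number has parity opposite to $d$. It is \emph{bad} if its vectors have length at most $1$ and $D(W)>d-1$.

A \emph{word} is a signed sum of some of the vectors of a list. It is \emph{even} if it has an even number of terms, and a \emph{pair} if it has two. Replacing the terms of a word by the word itself cannot decrease $D$. Appending a vector $v$ increases $D$ by at most $|v|^2$, since
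\begin{equation}\label{reflect}
\min_\pm|y\pm v|^2=|y|^2+|v|^2-2|\ip yv|.
\end{equation}

We use the following theorem of Zhao and Li \cite{zl}. It is also the case $w=0$ of Lemma \ref{free}, whose proof does not depend on it.

\begin{lem}\label{zl}
No admissible list is bad.
\end{lem}

Let $K(W)=\{x\in[-1,1]^m:Wx=0\}$. At a point $x\in K(W)$, we call $w_i$ (and the coordinate $x_i$) \emph{free} if $|x_i|<1$, and \emph{saturated} otherwise. The \emph{saturated word} is $\sum_{|x_i|=1}x_iw_i$. The point $x$ is a vertex exactly when its free vectors are linearly independent. Rounding a vertex to independent signs with means $x_i$ gives
\begin{equation}\label{indep}
D(W)\le\sum_i(1-x_i^2)|w_i|^2\le d\max_i|w_i|^2 .
\end{equation}

\begin{lem}\label{round}
Let $W$ be bad, and let $x$ be a vertex of $K(W)$ with free index set $I$ and saturated word $z$. Then the free vectors form a basis of $\RR^d$,
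\begin{equation}\label{room}
|z|^2<\sum_{i\in I}|w_i|^2-(d-1),
\end{equation}
and $\sum_{i\in J}|x_i|<1$ for every $J\subseteq I$ with $|J|\le5$.
\end{lem}

\begin{proof}
By \eqref{indep}, $|I|=d$. Let $a$ be the right-hand side of \eqref{room}, so that $a\le\min_I|w_i|^2$. Put $u=\sum_Ix_i^2$ and $u'=\sum_Ix_i^2|w_i|^2$. Then \eqref{indep} gives $u'<a$. As $au\le u'$, we get $u<1$.

Choose signs $\epsilon_0,(\epsilon_i)_{i\in I}$ with probability proportional to $(\epsilon_0+\sum_Ix_i\epsilon_i)^2$. Since $z+\sum_Ix_iw_i=0$,
$$0<\EE\Big|\epsilon_0z+\sum_I\epsilon_iw_i\Big|^2-(d-1)=|z|^2+a-\frac{2(|z|^2+u')}{1+u}\le\frac{1-u}{1+u}\,(a-|z|^2),$$
which is \eqref{room}.

For the last statement, assume by switching signs that $x\ge0$, and suppose $\sum_Jx_i\ge1$. Then the numbers $t_i=1-x_i$ satisfy $\sum_Jt_i\le|J|-1\le4$. Make all signs on $J$ positive and then reverse at most one, choosing $i$ with probability $t_i/4$. The error $y=(\epsilon-x)_J$ has $\EE yy^T=\diag(t_i)$. Rounding the other coordinates independently gives $D(W)\le\sum_Jt_i+d-|J|\le d-1$, a contradiction.
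\end{proof}

Thus, for bad $W$, the saturated coordinates at any vertex parametrize $\ker W$, and $K(W)$ is a simple polytope. Call a vector of $W$ \emph{pinned} if it is saturated at every vertex.

\begin{Obs}\label{mirror}
Let $(A,b_1,\dots,b_j)$ be bad, with $b_1,\dots,b_j$ pinned.
\begin{enumerate}
\item[(i)] From any vertex we can pass to another in which the sign of $b_i$ is mirrored, while the set of free vectors and all other saturated signs are unchanged.
\item[(ii)] For $b=b_1+\dots+b_j$, the list $(A,b)$ is bad and $b$ is pinned in it.
\end{enumerate}
\end{Obs}

Indeed, for (i), follow the edge on which all saturated coordinates but that of $b_i$ are fixed. At its other end $b_i$ is saturated again, so it has the opposite sign.

For (ii), let $z$ be the part of a vertex's saturated word that comes from $A$. By (i) and \eqref{room}, $|z\pm b|<1$ for both signs, so $|b|<1$ and $(A,b)$ is bad. A vertex of $K(A,b)$ with $b$ free would give a nonempty face of $K(A,b_1,\dots,b_j)$ on which all but $d-1$ vectors of $A$ are saturated. Some $b_i$ would be free at a vertex of this face.

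\section{Easy cases - $r$ small or large}

We start with the upper bounds, which are known.

\begin{Prop}\label{upper}
The upper bounds in Theorem \ref{main} hold.
\end{Prop}

\begin{proof}
For $r<\sqrt{d-1}$, take $e_1,\dots,e_{d-1}$ and $n-d+1$ copies of $e_d$. For $r>\sqrt{d-1}$, take at least $\lfloor n/d\rfloor$ copies of each $e_i$ and no other vectors, so that the coordinates are independent simple random walks. For odd $k$, Hollom and Sorkin \cite{hs} construct $k$ planar unit vectors whose signed sum lies in the unit disc with probability $2^{-(k-1)/2}$. Taking $k=n-d+2$ and appending $e_3,\dots,e_d$ handles $r=\sqrt{d-1}$.
\end{proof}

\begin{Prop}\label{large}
If $r>\sqrt{d-1}$ and $n\not\equiv d\pmod2$, then $F_{d,r}(n)=\Omega_{d,r}(n^{-d/2})$.
\end{Prop}

The pairing result of \cite{hjns} needs the \emph{sum} of the squared lengths of the pairs to be small. We show that it suffices for each pair to be short.

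\begin{lem}\label{fourier}
For every $\delta>0$ there are $\rho,c>0$, depending only on $d$ and $\delta$, with the following property. If at most $n$ unit vectors can be split into pairs of length at most $\rho$, then their random signed sum has length at most $\delta$ with probability at least $cn^{-d/2}$.
\end{lem}

\begin{proof}
Let $Y$ have density $p(y)$ proportional to $\prod_{i=1}^d(\sin y_i/y_i)^4$. It has finite variance, and its characteristic function $\omega$ is nonnegative and supported in $[-4,4]^d$. Let $a>0$ be the minimum of $p$ on $[-\frac12,\frac12]^d$. Choose $\lambda>0$ so small that $\sum_B\sup_Bp\le a/4$, where $B$ ranges over the unit lattice cubes not contained in $\{|y|\le\delta/(2\lambda)\}$. Put $\rho=\min(\lambda,\delta)/(48\sqrt d)$.

Switch signs so that all pairs are differences. Partition the sphere into $N=N(d,\rho)$ cells of diameter at most $\rho$, and group the pairs by the cell of their first vector. Group $j$ has an even number $k_j$ of vectors and diameter at most $3\rho$. The groups with $2^{k_j}<8N$ contain boundedly many vectors. By \eqref{indep} applied to their pairs, their total signed sum has length at most $\delta/2$ with probability bounded below. Discard these groups.

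For a set $J$ of the remaining groups, let $S_J$ be its signed sum and $\phi_J(t)=\prod\cos\ip vt$ its characteristic function. Let $g_J$ be the density of $S_J+\lambda Y$, with $Y$ independent of the signs. Writing $d\mu=(2\pi)^{-d}\omega(\lambda t)\,dt$, set
$$M_J=\sup g_J,\qquad A_J=\int|\phi_J|\,d\mu,\qquad B_J=\int\max(-\phi_J,0)\,d\mu .$$
Fourier inversion gives $M_J\le A_J$ and $g_J(0)=A_J-2B_J$.

\begin{clm}
$B_J\le M_J/4$ for every $J$.
\end{clm}

\begin{proof}
We use induction, the case $J=\emptyset$ being trivial. If $\phi_J(t)<0$, then some group $j$ contains both a positive and a negative factor, since the groups have even size. On the support of $\mu$, the factors within a group differ by at most $3\rho\cdot4\sqrt d/\lambda\le\frac14$. So all factors of group $j$ have modulus at most $\frac14$, and
$$B_J\le\sum_{j\in J}4^{-k_j}A_{J\setminus j}.$$
By induction, $A_{J\setminus j}=g_{J\setminus j}(0)+2B_{J\setminus j}\le2M_{J\setminus j}$. Fixing the signs of group $j$ shows that $M_{J\setminus j}\le2^{k_j}M_J$. Hence $B_J\le2M_J\sum_j2^{-k_j}\le M_J/4$.
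\end{proof}

Now let $J$ consist of all remaining groups, and drop the index. The claim gives $\lambda^{-d}\,\EE p(S/\lambda)=g(0)\ge M/2$. An axis-parallel cube of side $\lambda$ contains $S$ with probability at most $\lambda^dM/a$, as we see by evaluating $g$ at its centre. So, by the choice of $\lambda$, the event $|S|>\delta/2$ contributes at most $M/4$ to $g(0)$. Therefore
$$\lambda^{-d}\,(\sup p)\,\PP(|S|\le\delta/2)\ge M/4 .$$
Finally $\EE|S+\lambda Y|^2=O_{d,\delta}(n)$, so $M=\Omega_{d,\delta}(n^{-d/2})$ by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Take $\delta=r-\sqrt{d-1}$ and remove pairs of length at most $\rho$ for as long as possible. What remains is admissible and has $O_{d,r}(1)$ vectors. By Lemma \ref{zl}, its sum has length at most $\sqrt{d-1}$ with probability $\Omega_{d,r}(1)$. Apply Lemma \ref{fourier} to the removed vectors.
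\end{proof}

\section{Critical case, first step - the structure of bad lists}

A \emph{pairing} of a list is a collection of pairs $h_1,\dots,h_m$ with no terms in common. Its \emph{cost} is $\sum|h_i|^2$, and the unused vectors form its \emph{head} $A$. It is \emph{tight} if each $h_i$ has $|h_i|^2\le\frac12$ and is a shortest pair in the list formed by $A$ and the two terms of $h_i$.

A \emph{greedy} pairing is obtained by repeatedly removing a shortest pair, for as long as its squared length is at most $\frac12$. Greedy pairings are tight. For unit vectors, their heads have size at most some $N_0=N_0(d)$, by compactness of the sphere. The goal of this section is the following.

\begin{Prop}\label{structure}
Let $U$ be admissible and $|w|^2\le\frac12$. If $(U,w)$ is bad, then every tight pairing of $U$ has cost less than $|w|^2$.
\end{Prop}

We will show that the pairs are pinned and that $w$ is not. The first lemma isolates what the polytope argument of \cite{zl} gives. It is proved in Appendix \ref{app}.

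\begin{lem}\label{terminal}
Let $U$ consist of $d+k$ unit vectors, with $k\ge1$ odd, let $(U,w)$ be bad, and put $R=\sqrt{1-|w|^2}$. Then the following cannot all hold.
\begin{enumerate}
\item[(a)] At each vertex of $K(U)$ the free vectors form a basis, and any five or fewer free coordinates have absolute values summing to less than $1$.
\item[(b)] At each vertex of $K(U)$ the saturated word has length less than $R$.
\item[(c)] Each nonempty even word of $U$ with fewer than $k$ terms has length greater than $R$.
\end{enumerate}
\end{lem}

\begin{lem}\label{free}
If $U$ is admissible and $(U,w)$ is bad, then $w$ is not pinned. Consequently, some word using all but exactly $d-1$ vectors of $U$ has length less than $|w|$.
\end{lem}

\begin{proof}
The second statement is \eqref{room} at a vertex where $w$ is free. For the first, take a counterexample with $U$ as small as possible. At each vertex $d$ vectors of $U$ are free, so $U$ has $d+k$ vectors with $k\ge1$ odd.

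The polytope $K(U)$ is the middle slice of $K(U,w)$. Its vertices are the midpoints of the edges that mirror $w$, so Lemma \ref{round} gives (a). If $z$ is the saturated word at such a midpoint, then $|z\pm w|^2<1$ for both signs, and averaging gives (b).

By Lemma \ref{terminal}, (c) fails. Let $b$ be a shortest nonempty even word with fewer than $k$ terms, so that $|b|^2+|w|^2\le1$. Say it has $\ell$ terms, and remove them from $U$ to get $U'$. The list $(U',b,w)$ is bad, and by \eqref{room} no vertex has both $b$ and $w$ free. A vertex with $w$ free would thus expand to a vertex of $K(U,w)$ with $w$ free. So $w$ is pinned in $(U',b,w)$.

Suppose $b$ is free at a vertex, and let $z$ be the part of the saturated word that comes from $U'$. Mirroring $w$, we get $|z\pm w|<|b|$ for both signs, so $|z|<|b|$. But $z$ has $k+1-\ell\in\{2,4,\dots,k-1\}$ terms, contrary to the choice of $b$. Hence $b$ is pinned too. By Observation \ref{mirror}(ii), $(U',b+w)$ is a smaller counterexample.
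\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
The list $(A,h_1,\dots,h_m,w)$ is bad. By \eqref{room}, at most one of $h_1,\dots,h_m,w$ is free at any vertex.

Suppose that $h_i$ is free at a vertex. The other free vectors are some $u_1,\dots,u_{d-1}$ from $A$, and the saturated word $y$ has $|y|<|h_i|$. Let $v,v'$ be the terms of $h_i$. Every signed sum of $(u_1,\dots,u_{d-1},v,v',y)$ is a signed sum of $(U,w)$, so this list is bad. By Lemma \ref{free}, two of the $d+1$ vectors $u_1,\dots,u_{d-1},v,v'$ form a pair of length less than $|y|<|h_i|$. This contradicts tightness, so every $h_i$ is pinned.

As $A$ is admissible, Observation \ref{mirror}(ii) and Lemma \ref{free} show that $w$ cannot also be pinned. Take a vertex where $w$ is free, and let $z$ be the part of its saturated word that comes from $A$. Mirroring the pairs and applying \eqref{room}, we find
$$\Big|z+\sum_{i=1}^m\theta_ih_i\Big|^2<|w|^2\qquad\text{for all }\theta\in\{\pm1\}^m .$$
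Averaging over $\theta$ gives $|z|^2+\sum|h_i|^2<|w|^2$.
\end{proof}

\section{Critical case, second step - counting signed sums}\label{seccount}

Call a choice of signs \emph{good} if its sum has length at most $\sqrt{d-1}$. Together with Propositions \ref{upper} and \ref{large}, the next result completes the proof of Theorem \ref{main}.

\begin{Prop}\label{count}
There is $c=c(d)>0$ such that every admissible list of $n$ vectors has at least $c2^{n/2}$ good choices of signs.
\end{Prop}

The strategy is to take a cheapest pairing of a counterexample. Mirroring and second moments force its pairs to be almost parallel. The curvature of the sphere then concentrates the cost on boundedly many pairs, and Proposition \ref{structure} replaces these by cheaper ones.

Put $C=50\sqrt d$, and partition the sphere into $N_1=N_1(d)$ cells of diameter at most $1/(16C)$. Set
$$\sigma_0=\frac1{64C},\qquad L=40C,\qquad M=N_0+200L^2N_1^2 .$$
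Let $c\le2^{-M/2}/8$ be sufficiently small in terms of $d$. Suppose for the rest of the section that $V$ is an admissible list of $n$ vectors with fewer than $c2^{n/2}$ good choices of signs. Lemma \ref{zl} gives $c2^{n/2}>1$, so $n$ is as large as we wish.

\begin{Obs}\label{extend}
Let $h_1,\dots,h_m$ be a pairing of $V$ whose head $A$ has at most $M$ vectors, and let $S=\sum\theta_ih_i$ with independent uniform signs. Then
$$\PP\big(D(A,S)\le d-1\big)<\tfrac18 .$$
In particular, some value $w$ of $S$ has $|w|^2\le2\sum|h_i|^2$ and $D(A,w)>d-1$.
\end{Obs}

Indeed, distinct $\theta$ with $D(A,S)\le d-1$ extend to distinct good choices of signs, and $2^m\ge2^{(n-M)/2}$. The last statement follows by Markov's inequality.

\begin{lem}\label{start}
A greedy pairing of $V$ has cost less than $\sigma_0^2$.
\end{lem}

\begin{proof}
Take $\rho$ from Lemma \ref{fourier} with $\delta=\sigma_0/2$. When the first pair longer than $\rho$ is removed, the vectors still present are $\rho$-separated. So there are only $O_d(1)$ such long pairs. Split the other pairs into three nearly equal groups, and let $U$ consist of the head and the terms of the long pairs and of one group.

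There are at least $2n/3-O_d(1)$ vectors outside $U$. By Lemma \ref{fourier}, the number of ways to sign them so that their sum $w$ has $|w|\le\delta$ is $\Omega_d(2^{2n/3}n^{-d/2})$, which exceeds $2^{n/2}$. One of these does not extend to a good choice of signs, and for it $(U,w)$ is bad. The pairs inside $U$ form a tight pairing of $U$, so their cost is less than $\delta^2$ by Proposition \ref{structure}. Summing over the three groups gives the result.
\end{proof}

Among the pairings of $V$ with head of size at most $N_0$, choose one of least cost $\sigma^2$, and let $A$ be its head. Then $\sigma<\sigma_0$. Switch signs in $V$ so that all its pairs are differences.

Observation \ref{extend} gives $w$ with $|w|^2\le2\sigma^2$ and $(A,w)$ bad. By Lemma \ref{free}, $A$ consists of vectors $u_1,\dots,u_{d-1}$ and the terms of a word $z$ with
$$|z|^2<|w|^2\le2\sigma^2 .$$
In particular $\sigma>0$. For $i\ne j$, \eqref{reflect} gives
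$$d-1<D(u_1,\dots,u_{d-1},z+w)\le d-1-2|\ip{u_i}{u_j}|+8\sigma^2 .$$
So $|\ip{u_i}{u_j}|<4\sigma^2$, and the Gram matrix of the $u_j$ has least eigenvalue at least $\frac12$. Let $P$ be the orthogonal projection onto their span, and $e$ a unit normal to it. Then
\begin{equation}\label{frame}
|Px|^2\le2\sum_{j=1}^{d-1}\ip{u_j}x^2\qquad\text{for all }x\in\RR^d.
\end{equation}

For any pairing $h_1,\dots,h_m$ of $V$ with head $A$, we write its cost as $\tau^2+\nu^2$, where $\tau^2=\sum|Ph_i|^2$ is the \emph{horizontal cost} and $\nu^2=\sum\ip{h_i}e^2$ is the \emph{vertical cost}.

\begin{lem}\label{horizontal}
If a pairing with head $A$ has $\nu\le\sigma$ and $\tau\le1/(2C)$, then $\tau\le4C\sigma^2$.
\end{lem}

\begin{proof}
Assume $\tau>0$. By \eqref{frame}, there is $j$ such that $s^2:=\sum_i\ip{u_j}{h_i}^2\ge\tau^2/(2d)$. Let $S=\sum\theta_ih_i$. The variable $\ip{u_j}S$ has second moment $s^2$ and fourth moment at most $3s^4$, so the Paley--Zygmund inequality gives $\PP(|\ip{u_j}S|\ge s/2)\ge\frac3{16}$. By Markov's inequality, with probability at least $\frac18$ we have both
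$$|\ip{u_j}S|\ge s/2\qquad\text{and}\qquad|S|^2\le16(\tau^2+\nu^2).$$
On this event, one of the two mirror images $y=S\pm z$ has $|\ip{u_j}y|\ge s/2$. Applying \eqref{reflect} first to $u_j$ and then to the other $u_i$, we get
$$D(A,S)\le d-1+|y|^2-s\le d-1+32(\tau^2+\nu^2)+4\sigma^2-s .$$
Observation \ref{extend} therefore forces $s\le32(\tau^2+2\sigma^2)$. Hence $\tau\le C(\tau^2+2\sigma^2)\le\tau/2+2C\sigma^2$.
\end{proof}

Consider the pairings with head $A$ which consist of differences and satisfy the hypotheses of Lemma \ref{horizontal}. Our cheapest pairing is one of them. Among them, fix a pairing $\mathcal P$ of least vertical cost. It has
\begin{equation}\label{tau}
\tau\le4C\sigma^2\le\sigma/16,
\end{equation}
so each of its pairs has length at most $2\sigma$. Assign to a pair $v-v'$ the cell containing $v$, and the interval between the heights $\ip ve$ and $\ip{v'}e$.

\begin{lem}\label{disjoint}
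Pairs of $\mathcal P$ with the same cell have intervals with disjoint interiors.
\end{lem}

\begin{proof}
Suppose two such intervals overlap. Pair the two lower vectors with each other, and the two upper vectors with each other. This strictly decreases the vertical cost. Each new pair has length at most $1/(16C)+4\sigma\le1/(8C)$. So the new value of $\tau$ is at most $\sigma/16+1/(4C)\le1/(2C)$, contradicting the choice of $\mathcal P$.
\end{proof}

\begin{lem}\label{few}
We can delete at most $100L^2N_1^2$ pairs from $\mathcal P$ so that the rest cost at most $\sigma^2/10$.
\end{lem}

\begin{proof}
Let $h=v-v'$ be a pair with heights $t,t'$. As $v$ and $v'$ are unit vectors,
$$|t-t'|\,|t+t'|=\big||Pv|^2-|Pv'|^2\big|\le2|Ph| .$$
By \eqref{tau}, the pairs with $|t+t'|\ge L\sigma$ have vertical cost at most $4\tau^2/(L\sigma)^2\le\sigma^2/25$.

The intervals of the other pairs lie in $[-L\sigma,L\sigma]$, so by Lemma \ref{disjoint} their total length is at most $2LN_1\sigma$. Among these pairs, delete those whose intervals are longer than $\sigma/(50LN_1)$. There are at most $100L^2N_1^2$ of them, and those left have vertical cost at most $\sigma^2/25$. The total horizontal cost is at most $\sigma^2/256$, and $\frac2{25}+\frac1{256}<\frac1{10}$.
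\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
The pairing from Lemma \ref{few} has an admissible head $U$ of size at most $M$. By Observation \ref{extend}, $(U,w')$ is bad for some $w'$ with $|w'|^2\le\sigma^2/5$. By Proposition \ref{structure}, a greedy pairing of $U$ costs less than $\sigma^2/5$. Combining the two pairings, we obtain a pairing of $V$ with head of size at most $N_0$ and cost less than $3\sigma^2/10$. This contradicts the minimality of $\sigma$.
\end{proof}

The constants in our proof are poor, since they are exponential in covering numbers of the sphere. Finding the best constants in Theorem \ref{main} remains open, even in the plane.

\appendix
\section{Proof of Lemma \ref{terminal}}\label{app}

This appendix follows Zhao and Li \cite[Sections 2--4]{zl}. Assume (a)--(c). By (b), $k\ge3$. By (a), $K=K(U)$ is a simple, centrally symmetric $k$-polytope. Each facet of a face of $K$ is cut out by one \emph{wall} $x_i=\pm1$, and we call $i$ its \emph{axis}. The \emph{dual} of a face is the simplicial sphere whose vertices are its facets and whose simplices are the sets of facets with a common point.

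\begin{Obs}\label{private}
Let $x^1,\dots,x^\ell$ be vertices of a face $Q$, with $\ell\le5$. If there are indices $i_1,\dots,i_\ell$ such that $x^a_{i_b}$ is saturated exactly when $a=b$, then $\ell\le\dim Q+1$.
\end{Obs}

Indeed, by (a) the matrix $(x^a_{i_b})$ is strictly diagonally dominant, so the $x^a$ are linearly independent.

\begin{clm}\label{direction}
If two faces $Q_1,Q_2$, each of dimension $1$ or $2$, are parallel to a common vector $\xi\ne0$, then they have a common facet axis.
\end{clm}

\begin{proof}
Suppose not. In each $Q_j$ choose a vertex $x$, a facet $E$ missing $x$, and a point $y\in E$ with $y-x=\lambda\xi$. Let $I_j$ consist of the axes of $E$ and of the facets of $Q_j$ through $x$. Then $I=I_1\sqcup I_2$ has at most six elements.

Work in $Q_1$. For a vertex $x'$, let $s(x')$ be its restriction to $I$ with the free coordinates replaced by $0$. Define $s(y)$ by linear interpolation on $E$. For each vertex $y'$ of $E$, the vector $s(y')-s(x)$ is supported on $I_1$. Its $\ell_1$-norm is at least $2$, since a wall is gained and a wall is lost. Its nonzero entries have signs determined by $E$ and $x$. So $u=s(y)-s(x)$ is supported on $I_1$ and $\|u\|_1\ge2$.

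At each of these vertices at most five coordinates in $I$ are free, so (a) gives $\|\lambda\xi_I-u\|_1<2$. Hence $\|\xi_{I_1}\|_1>\|\xi_{I_2}\|_1$. Working in $Q_2$ gives the reverse inequality.
\end{proof}

\begin{clm}\label{signs}
If two vertices have at least $k-1$ saturated indices in common, their signs agree on all of these or on none.
\end{clm}

\begin{proof}
Suppose first that all $k$ indices are shared, and let $z,z'$ be the saturated words. If the claim fails, then, as $k$ is odd, one of $(z\pm z')/2$ is a nonempty even word with fewer than $k$ terms. This contradicts (b) and (c). If $k-1$ indices are shared, fixing these coordinates gives parallel edges through the two vertices. By Claim \ref{direction} these edges have endpoints with the same saturated indices, and the first case applies.
\end{proof}

\begin{clm}\label{faces}
A $2$-face has at most five edges. If $k\ge5$, the facets of a $3$-face have distinct axes, and any two disjoint ones both meet a third.
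\end{clm}

\begin{proof}
The faces in question are proper, so their vertices agree on at least one wall. By Claim \ref{signs}, the edges of a $2$-face have distinct axes. If there were six or more, then the first, second, fourth and fifth would each have an endpoint on none of the other three, contradicting Observation \ref{private}.

Two disjoint facets of a $3$-face have a common direction, and so a common facet axis $j$. If they lay on opposite walls, the endpoints of their edges with axis $j$ would contradict Claim \ref{signs}. So the axes are distinct, and the facet with axis $j$ meets both.
\end{proof}

\subsection*{The case $k\ge5$}
In the dual of a face, call a maximal simplex \emph{far from} a vertex $v$ if it contains neither $v$ nor a neighbour of $v$.

\begin{clm}\label{octa}
If the dual of a $3$-face has a triangle $T$ far from $v$, then it is an octahedron in which the face opposite to $T$ has been subdivided by $v$.
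\end{clm}

\begin{proof}
Let the dual have $m$ vertices. By Claim \ref{faces}, degrees are at most five, and non-adjacent vertices $a,y$ have a common neighbour. They are at distance two in its link, so $y$ forms a triangle with two neighbours of $a$. If $a$ had four non-neighbours, these together with $a$ would contradict Observation \ref{private}. So every degree is at least $m-4$. Thus $m(m-4)\le6m-12$, and $m\le8$.

Next, no four vertices induce exactly two disjoint edges. Otherwise, write the $m$ walls as $x_i=1$, and consider the sum of these four coordinates minus the other $m-4$. By (a), this is positive at exactly those vertices of the face whose triangles contain one of the two edges. These vertices induce a disconnected graph, which is impossible for the vertices of a polytope in an open half-space.

It follows that each of the $\ell$ neighbours of $v$ is adjacent to at least two vertices of $T$, and that $m=\ell+4$. Counting edges gives $4\ell+3\le3m-6$. So $\ell=3$ and equality holds. Deleting $v$ leaves a six-vertex triangulation with three vertices of degree four, which must be the octahedron.
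\end{proof}

Suppose that the dual of a face of dimension at least four has maximal simplices far from $v$. The mod $2$ boundary $\mathcal B$ of their sum is a nonzero cycle. Each $T\in\mathcal B$ forms a maximal simplex with some neighbour $a$ of $v$, and $T$ is far from $v$ in the link of $a$. This link is the dual of a facet, so we can descend to a $4$-face.

There, by Claim \ref{octa}, $a$ determines $T$ and has degree three in the link of $v$. Since $|\mathcal B|\ge4$, that link has four vertices $a_1,\dots,a_4$ of this kind. It has no others, because $\sum(6-\deg)=12$ and all degrees are at most five. Let $b_j\ne v$ be the vertex forming a tetrahedron with $\{a_i:i\ne j\}$. By Claim \ref{octa} in the link of $a_i$, the set $\{a_i\}\cup\{b_j:j\ne i\}$ is a tetrahedron too, and $b_j\ne a_j$.

So all eight ways of choosing one of $a_j,b_j$ for each $j$, with an odd number of $a$'s, give vertices of $K$. For a uniformly random one, the four choices are pairwise independent. Let $\alpha_j,\beta_j$ be the signed vectors of $U$ belonging to the walls $a_j,b_j$. Then $\alpha_j-\beta_j$ is a pair or has length $2$. By (c), the saturated word $z$ satisfies $\EE|z|^2\ge\frac14\sum_j|\alpha_j-\beta_j|^2>R^2$, contradicting (b).

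Hence far simplices do not occur in faces of dimension at least four. Two disjoint facets of such a face therefore both meet a third. Starting from two opposite facets of $K$, we descend to a $3$-face with facets on opposite walls. This contradicts Claim \ref{faces}.

\subsection*{The case $k=3$}
Let $K$ have $2m$ facets, on $m\ge3$ axes. Its dual has $6m-6$ edges and degrees at most five. By Claim \ref{signs}, any two axes carry at most two edges. So $6m-6\le\min\{5m,m(m-1)\}$. Thus $m=6$ and all degrees are five, so the dual is the icosahedron.

For distinct axes let $\Sigma_{ij}$ be the product of the signs of two adjacent walls on them, and let $\Sigma_{ii}=0$. Adjacent vertices of the icosahedron have exactly two common neighbours, which gives $\Sigma^2=5I$. Up to sign, the vertices of $K$ give ten vectors $f\in\{0,\pm1\}^6$ of saturated signs. They satisfy $f^T\Sigma f=6$ and $\sum_fff^T=5I+2\Sigma$.

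Let $U_0$ consist of the six vectors on these axes, and $U_1$ of the other $d-3$ vectors followed by $w$. Put $q=|w|^2$ and $p_f=1-q-|U_0f|^2$, which is positive by (b). Note that $10(1-q)>\sum_f|U_0f|^2\ge6(5-2\sqrt5)$, so $q<0.7$. We will use that, for symmetric $Z$ and $4$-wise independent uniform signs,
\begin{equation}\label{moment}
\EE\big[(\epsilon^TZ\epsilon-\tr Z)\,\epsilon\epsilon^T\big]=2(Z-\diag Z).
\end{equation}

The columns $y_1,\dots,y_6$ of $U_0(\Sigma+I)$ are signed sums of $U_0$. Let $B$ be their Gram matrix, and put
$$G=U_1^TU_1,\quad X_j=U_1^Ty_j,\quad\delta_j=|y_j|^2+q-2,\quad\delta=\sum_j\delta_j,\quad p=\sum_fp_f .$$
As $(U,w)$ is bad, $\epsilon^TG\epsilon-\tr G+\delta_j>2|\ip{X_j}\epsilon|$ for all signs $\epsilon$. Szarek's inequality $\EE|\ip X\epsilon|\ge|X|/\sqrt2$ \cite{szarek} and \eqref{moment} now give
\begin{equation}\label{tail}
\delta_j>\sqrt2\,|X_j|,\qquad G\succeq\diag G-\tfrac{\delta}{12}I .
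\end{equation}

Let $a$ range over the six $e_j$ and the ten $f$, and put $\epsilon_a=(\Sigma-I)a$. Each $\epsilon_a$ has odd entries and squared length $6$, so it is a sign vector. These sixteen vectors are distinct up to sign, and their inner products are $2$ modulo $4$. With their negatives they thus form a parity class of $\{\pm1\}^6$, on which the signs are $4$-wise independent. Also $\epsilon_a^TB\epsilon_a=16|U_0a|^2$, and $\sum_f\epsilon_f\epsilon_f^T=16I-(\Sigma-I)^2=10I+2\Sigma$. So \eqref{moment} gives
$$2(B-\diag B)+(\tr B-16)I=-\sum_f(q+p_f)\epsilon_f\epsilon_f^T ,$$
and hence
\begin{equation}\label{B}
p+\delta=4(1-q),\qquad B=\diag(2-q+\delta_j)-q\Sigma+\tfrac12\sum_fp_f(I-\epsilon_f\epsilon_f^T).
\end{equation}

The matrix $Y=(y_1,\dots,y_6,2U_1)$ has $d+4$ columns. Let $\Pi$ be the orthogonal projection onto a $4$-dimensional subspace of $\ker Y$. Let $\Pi_0,\Pi_1$ be its diagonal blocks, $\pi_j$ the columns of its lower left block, $s_j=\Pi_{jj}$ for $j\le6$, and $t=\tr\Pi_0\le4$. Then
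$$0=\tr(\Pi Y^TY)=\tr(\Pi_0B)+4\sum_j\ip{X_j}{\pi_j}+4\tr(\Pi_1G).$$
Since $|\pi_j|^2\le s_j-s_j^2\le(1+s_j)^2/8$, \eqref{tail} gives $\delta_js_j+4\ip{X_j}{\pi_j}>-\delta_j$. Moreover $\epsilon_f^T\Pi_0\epsilon_f\le6$. As $\Sigma$ has eigenvalues $\pm\sqrt5$, three times each, $\tr(\Pi_0\Sigma)\le\sqrt5\min(t,6-t)$. By \eqref{tail} and \eqref{B},
\begin{align*}
0&>(2-q+\tfrac p2)t+(4-\tfrac\delta3)(4-t)-\delta-3p\\
&\qquad-\sqrt5\,q\min(t,6-t)-4(1-q)\min(1,4-t)\\
&\ge4+3q(4-t)-\sqrt5\,q\min(t,6-t)-4(1-q)\min(1,4-t).
\end{align*}
For $t\le3$ the last expression is at least $(7-3\sqrt5)q\ge0$. It is affine on $[3,4]$, and equals $4-2\sqrt5\,q>0$ at $t=4$. This contradiction proves Lemma \ref{terminal}. \qed

\begin{thebibliography}{9}

\bibitem{beck} J. Beck, \emph{On a geometric problem of Erd\H{o}s, S\'ark\"ozy, and Szemer\'edi concerning vector sums}, European J. Combin. 4 (1983), 1--10.

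\bibitem{dht} V. Dvo\v{r}\'ak, P. van Hintum and M. Tiba, \emph{Improved bound for Tomaszewski's problem}, SIAM J. Discrete Math. 34 (2020), 2239--2249.

\bibitem{erdos} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{hjns} X. He, T. Ju\v{s}kevi\v{c}ius, B. Narayanan and S. Spiro, \emph{On the reverse Littlewood--Offord problem of Erd\H{o}s}, arXiv:2408.11034.

\bibitem{hps} L. Hollom, J. Portier and V. Souza, \emph{Double-jump phase transition for the reverse Littlewood--Offord problem}, arXiv:2503.24202.

\bibitem{hs} L. Hollom and G. B. Sorkin, \emph{Parity in vector balancing and reverse Littlewood--Offord problems}, arXiv:2510.05044.

\bibitem{swan} K. J. Swanepoel, \emph{Balancing unit vectors}, J. Combin. Theory Ser. A 89 (2000), 105--112.

\bibitem{szarek} S. J. Szarek, \emph{On the best constants in the Khinchin inequality}, Studia Math. 58 (1976), 197--208.

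\bibitem{zl} C. Zhao and M. Li, \emph{A sharp parity bound for signed sums of Euclidean unit vectors}, arXiv:2611.40315.

\end{thebibliography}

\end{document}
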